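# Isometric rigidity of Ornstein's distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ornstein's distance $\bar d$ is the optimal transport distance between stationary processes. We determine its isometries, for processes indexed by any countably infinite group. Every isometry between two spaces of ergodic processes, or of all invariant processes, is induced by an isomorphism of the groups and a bijection of the alphabets. In particular, the only isometries of the classical space of ergodic processes come from relabelling and time reversal. The result extends to all Polish alphabets that satisfy the strict triangle inequality.

## 1. Introduction

Ornstein's distance is the least proportion of letters one must change to turn one stationary process into another. It underlies the isomorphism theory of Bernoulli shifts [Or], it is a Kantorovich distance [GNS, Ve], and it makes sense over any countable group [Bo, §7.4]. We ask how much the resulting metric space remembers of the group and of the alphabet.

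Throughout, $G$ and $H$ are countably infinite groups, and isometries are onto. An *alphabet* is a complete separable metric space $(A,d)$ with at least two points. The group $G$ acts on $A^G$ by $(gx)_h=x_{g^{-1}h}$. A *process* is an invariant Borel probability measure on $A^G$ with $\mathbb E\,d(x_e,a)<\infty$ for $a\in A$. Let $\mathcal P(G,A)$ be the set of processes and $\mathcal E(G,A)$ the set of ergodic ones. Both carry the distance
$$\bar d(\mu,\nu)=\min \mathbb E\,d(x_e,y_e),$$
where the minimum is over all invariant couplings $(x,y)$ of $\mu$ and $\nu$. Ornstein's case is that of the discrete metric, in which distinct letters are at distance $1$.

### 1.1. Main results

An isomorphism $\theta:G\to H$ and an isometry $f:A\to A'$ induce an isometry between spaces of processes, through the map $x\mapsto f\circ x\circ\theta^{-1}$. Our main result is that there are no others.

**Theorem 1.1.** *Let $A,A'$ be finite or countable alphabets with the discrete metric. Every isometry $\mathcal E(G,A)\to\mathcal E(H,A')$, and every isometry $\mathcal P(G,A)\to\mathcal P(H,A')$, is induced by a unique pair $(\theta,f)$.*

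So the metric determines the group, and the isometry group is $\operatorname{Aut}(G)\times\operatorname{Sym}(A)$. For $G=\mathbb Z$ and $k$ letters there are exactly $2\cdot k!$ isometries. The spaces attached to $\mathbb Z,\mathbb Z^2,\mathbb Z^3,\dots$ are pairwise non-isometric.

The affine structure with the weak topology behaves quite differently. For every $G$ without property (T), $\mathcal P(G,\{0,1\})$ is the Poulsen simplex [GW]. This simplex is unique, and its affine homeomorphisms act transitively on its extreme points [LOS].

An alphabet satisfies the *strict triangle inequality* if $d(a,c)<d(a,b)+d(b,c)$ whenever $b\notin\{a,c\}$. Examples are ultrametrics and the powers $d^s$, $0<s<1$, of any metric. Theorem 1.1 is a special case of the following.

**Theorem 1.2.** *The conclusion of Theorem 1.1 holds for any two alphabets that satisfy the strict triangle inequality.*

The appendix shows that neither this inequality nor the infiniteness of the groups can simply be dropped. Along the way we prove that the ordered set of invariant random subsets of the orbits of a free ergodic action, together with their densities, determines the orbit relation (Theorem 3.3).

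For measures on a single space, the isometry problem has been studied extensively. Kloeckner treated Euclidean spaces [Kl], and Bertrand and Kloeckner treated negative curvature [BK]. Alattar, Che and Lenze [ACL] and Lenze [Le] recently settled all geodesic Polish spaces and all exponents $1<p<\infty$. Gehér, Titkos and Virosztek [GTV] proved rigidity of the $1$-Wasserstein space under the strict triangle inequality, and Theorem 1.2 is the stationary counterpart of their result. These proofs rest on finitely supported measures, which are far from dense for $\bar d$.

On the dynamical side, the closest result we know is due to Salo and Törmä [ST, Corollary 3]. They show that a cellular automaton on a full shift which preserves the Besicovitch pseudometric is a shift composed with a permutation of the letters. There the map is local and equivariant by assumption, while ours is an abstract bijection between sets of laws. We know of no earlier treatment or printed statement of the problem for $\bar d$, even for $G=\mathbb Z$ and two letters.

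### 1.2. Preliminaries and basic notions

We refer to [Gl] for the standard facts recalled here.

**Joinings.** A *system* is a measure-preserving action on a standard probability space. A *joining* is an invariant coupling of systems. Two joinings with a common factor can be *glued* along it, by making them conditionally independent.

We treat both versions of the theorems at once, and write $\mathcal C$ for either $\mathcal E$ or $\mathcal P$. When $\mathcal C=\mathcal E$, *admissible* means ergodic. When $\mathcal C=\mathcal P$, every system is admissible. Factors of an admissible system are admissible, and so is its product with a Bernoulli shift. By ergodic decomposition, every joining of admissible systems is an average of admissible joinings of the same systems. We may therefore take a joining to be admissible whenever we prove an almost sure statement, or look for a joining with an almost sure property.

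**Random subsets.** We write $\mathcal C(G)=\mathcal C(G,\{0,1\})$, with $d(0,1)=1$, and view its elements as laws of random subsets $x\subset G$. For finite $S\subset G$ put $\mu[S]=\mathbb P(S\subset x)$. These numbers determine $\mu$. The *density* of $\mu$ is $p(\mu)=\mu[\{e\}]$. We write $\mu\le\nu$ if $x\subset y$ almost surely in some joining. We often use that

$$\text{two jointly invariant nested random subsets of equal density coincide a.s.}\tag{1.1}$$

**Free systems.** A system is *free* if almost every point has trivial stabilizer. In that case, given distinct $g_1,\dots,g_k$, the space is covered up to a null set by countably many sets $C$ such that $g_1C,\dots,g_kC$ are disjoint. Moreover, the orbit of almost every point of a measurable set $D$ meets $D$ in an infinite set.

### 1.3. Strategy of proof

We first recognize the constant processes, as those through which no geodesic passes. The metric interval between two constants is a copy of $\mathcal C(G)$. We then show that an isometry which is the identity on these intervals fixes a dense class of processes, because such processes are determined by suitable projections. Recognizing point masses by the extension of geodesics, and identifying a dense class of measures by projections, are techniques of [BK] that we adapt here.

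Most of the work is in the case of two letters. The metric sees laws but not joinings, so we build *frames*: sparse random patterns, two copies of which cannot be superposed without conflict unless they coincide. An isometry sends a frame to a frame, and induces an orbit equivalence between the parts that the two frames leave blank.

This alone does not identify the group, since all free ergodic actions of infinite amenable groups are orbit equivalent [OW]. We conclude by showing that, as the frames become sparser, the orbit equivalences converge to a group isomorphism.

## 2. Reduction to two letters

In this section we deduce Theorem 1.2 from the following case, which is proved in Section 3.

**Proposition 2.1.** *Every isometry $\mathcal C(G)\to\mathcal C(H)$ that sends each constant process to the constant process with the same letter is induced by a unique isomorphism $G\to H$.*

Let $\Phi:\mathcal C(G,A)\to\mathcal C(H,A')$ be an isometry, where both alphabets satisfy the strict triangle inequality.

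### 2.1. Characterization of constant processes

Denote by $\delta_a$ the process constantly equal to $a$. We say that $\nu$ is *between* $\mu_1$ and $\mu_2$ if $\bar d(\mu_1,\nu)+\bar d(\nu,\mu_2)=\bar d(\mu_1,\mu_2)$. In that case, take any joining $(x,z,y)$ of $\mu_1,\nu,\mu_2$ in which $(x,z)$ and $(z,y)$ are optimal. The triangle inequality for $x_e,z_e,y_e$ is almost surely an equality, so

$$z_g\in\{x_g,y_g\}\quad\text{for all }g,\text{ a.s.}\tag{2.1}$$

For $c\in A$, write $\mu\preceq_c\nu$ if $\mu$ is between $\delta_c$ and $\nu$. This is a partial order. It holds exactly when $\mu$ and $\nu$ have a joining with $x_g\in\{c,y_g\}$ for all $g$. One direction is (2.1). For the other, such a joining has cost $\bar d(\delta_c,\nu)-\bar d(\delta_c,\mu)$.

**Lemma 2.2.** *A process is constant if and only if it is not between two processes that both differ from it.*

*Proof.* Suppose $\delta_a$ is between $\mu_1$ and $\mu_2$. Then (2.1) applies with $x,y$ independent. Hence $x_e=a$ a.s. or $y_e=a$ a.s., so one of the $\mu_i$ is $\delta_a$.

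Now let $\mu$ be non-constant. If the law of $x_e$ has an atom $c$, replace the letter $c$ everywhere by some other letter. This gives a process $\nu\neq\mu$ with $\mu\preceq_c\nu$, so $\mu$ is between $\delta_c$ and $\nu$.

If there is no atom, choose distinct $a,b$ in the support of the law of $x_e$. Let $U_a,U_b$ be the balls of radius $d(a,b)/4$ around them. Obtain $x'$ from $x$ by replacing the letters of $U_a$ by $a$, and $x''$ by replacing those of $U_b$ by $b$. Their laws $\mu',\mu''$ differ from $\mu$, since $x'_e$ and $x''_e$ have atoms. The function equal to $d(\cdot,a)$ on $U_a$ and to $-d(\cdot,b)$ on $U_b$ extends to a $1$-Lipschitz function $\ell$ on $A$. Therefore
$$\bar d(\mu',\mu'')\ge\mathbb E\big[\ell(x''_e)-\ell(x'_e)\big]=\mathbb E\,d(x'_e,x_e)+\mathbb E\,d(x_e,x''_e),$$
and $\mu$ is between $\mu'$ and $\mu''$. ∎

Thus $\Phi$ induces an isometry $A\to A'$, which we use to identify the two alphabets. Now $\Phi\delta_a=\delta_a$, and $\Phi$ preserves all the orders $\preceq_c$.

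### 2.2. Processes using finitely many letters

For $a\ne b$, let $R_{ab}$ be the operation that replaces the letter $a$ by $b$.

**Lemma 2.3.** *For every finite nonempty $A_0\subset A$, the map $\Phi$ sends $\mathcal C(G,A_0)$ onto $\mathcal C(H,A_0)$. On this set it commutes with $R_{ab}$ for all distinct $a,b\in A_0$.*

*Proof.* By (2.1), $\mathcal C(G,A_0)$ is stable under taking processes between two of its elements. It is the smallest stable set containing the $\delta_a$, $a\in A_0$. Indeed, a process $\mu$ that uses two letters $a,b$ is between $R_{ab}\mu$ and $R_{ba}\mu$, as one sees by integrating $d(x_e,a)$. These two processes use fewer letters, so induction applies. This proves the first claim.

The second follows because $R_{ab}\mu$ is the greatest element, for $\preceq_b$, among the $\nu\in\mathcal C(G,A_0\setminus\{a\})$ with $\nu\preceq_b\mu$. ∎

By Proposition 2.1, the restriction of $\Phi$ to $\mathcal C(G,\{a,b\})$ is induced by a unique isomorphism $\theta_{ab}=\theta_{ba}$. Commutation with $R_{bc}$ gives $\theta_{ab}=\theta_{ac}$, so all these isomorphisms are equal. Composing with the inverse of the induced isometry, we may assume that $H=G$ and that $\Phi$ fixes every two-letter process.

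It remains to show that $\Phi$ is the identity. Processes using finitely many letters are dense, as one sees by rounding each letter to a large finite subset of $A$. So we may assume that $A$ is finite. Merging letters down to two, Lemma 2.3 gives:

$$\text{for each }A_0\subset A,\text{ the random set }\{g:x_g\in A_0\}\text{ has the same law under }\mu\text{ and }\Phi\mu.\tag{2.2}$$

### 2.3. Frames

Let $m$ be a process on the letters $0,1,*$. We say that $m$ *separates* two distinct letters $a,b$ if $u=v$ a.s. in every self-joining $(u,v)$ of $m$ in which the pair $(u_g,v_g)=(a,b)$ a.s. never occurs. This condition is symmetric in $a$ and $b$.

**Definition 2.4.** A *frame* is an admissible process on $\{0,1,*\}$ that separates $0$ and $1$. It is *strong* if it is free, ergodic, and separates any two distinct letters.

We put $u^-=\{g:u_g=1\}$ and $u^+=\{g:u_g\ne0\}$, and denote their laws by $m^-$ and $m^+$. We also put $D=\{u:u_e=*\}$. For a self-joining of a frame, the definition reads:

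$$u^-\subset v^+\text{ a.s.}\quad\Longrightarrow\quad u=v\text{ a.s.}\tag{2.3}$$

**Proposition 2.5.** *For every $\varepsilon>0$ there is a strong frame over $G$ with $m(D)>1-\varepsilon$.*

The construction gives more: any two distinct configurations exhibit all nine pairs of letters. This is qualitative independence in the sense of Rényi [Ré].

*Proof.* Translates are left translates. Choose a finite $T\subset G$ with $|T|\ge9$ and $6/|T|<\varepsilon/2$. Label three of its points $0$, three of them $1$, and the others $*$. Put $U=TT^{-1}T$.

*A finite pattern.* Choose disjoint translates $c_0U,c_1U,c_*U$, label all of $c_aU$ with $a$, and let $V$ be their union. For each $g\in VV^{-1}\setminus\{e\}$ and each pair of letters $(a,b)$, choose $s=s(g,a,b)\in G$. Label $s$ with $a$ and $g^{-1}s$ with $b$. We require that the pairs $\{s,g^{-1}s\}$ avoid $V$, and that no translate of $U$ meets two of them. Each successive choice excludes only finitely many elements, so this is possible. Let $F$ be the union of $V$ and of these pairs.

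*Markers.* Let $K=FU^{-1}UF^{-1}$. Let $w\subset G$ be an i.i.d. subset of positive density less than $\varepsilon/(2|F|)$, and put
$$\Pi=\{g\in G:\ w\cap gK=\{g\}\}.$$
No translate of $U$ meets two of the sets $\pi F$, $\pi\in\Pi$. In particular these sets are disjoint.

The process $\Pi$ is ergodic, and it is also free. To see this, fix $h\ne e$ and choose infinitely many $g_i$ such that the sets $g_iK\cup\{hg_i\}$ are disjoint. Almost surely $w$ meets one of them exactly in $g_i$. Then $g_i\in\Pi$ and $hg_i\notin\Pi$, so $h\Pi\ne\Pi$.

*Background.* A Borel graph of bounded degree has a Borel maximal independent set [KST, §4]. Apply this to the subsets of $G$ with trivial stabilizer, joining each one to its translates by $TT^{-1}\setminus\{e\}$. We obtain, as an equivariant Borel function of $\Pi$, a maximal disjoint family of translates $kT$. Copy the labelling of $T$ on each of them, and put $*$ elsewhere. By maximality, every translate of $U$ contains one of the $kT$. It therefore contains at least three sites with each letter.

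Let $u(\Pi)$ be this background, overwritten by the pattern of $F$ on each $\pi F$, $\pi\in\Pi$. The letters other than $*$ have density less than $6/|T|+\varepsilon/2<\varepsilon$.

Take two distinct marker sets as above, say with $\pi\in\Pi_1\setminus\Pi_2$. We claim that every pair $(a,b)$ occurs in $(u(\Pi_1),u(\Pi_2))$.

If $\pi g\in\Pi_2$ for some $g\in VV^{-1}$, then $g\ne e$ and the pair occurs at $\pi s(g,a,b)$.

Otherwise $\pi V$ misses $\Pi_2V$. On $\pi c_aU$, the configuration $u(\Pi_1)$ is constantly $a$, while at most two sites of the background of $u(\Pi_2)$ have been overwritten. So a letter $b$ survives there.

This proves the claim. Hence $\Pi\mapsto u(\Pi)$ is injective, and the law of $u(\Pi)$ is a strong frame. ∎

### 2.4. Framed processes are determined by their projections

We return to the isometry $\Phi$ of Section 2.2. Name two letters of $A$ as $0$ and $1$, and fix a strong frame $m$. A *framing* of $\mu$ is an admissible joining $(u,x)$ of $m$ and $\mu$ such that $x_g=u_g$ whenever $u_g\ne*$. We call $\mu$ *framed* if it has a framing.

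**Proposition 2.6.** *The isometry $\Phi$ fixes every framed process.*

*Proof.* A process is framed if and only if the law of $\{x=1\}$ is at least $m^-$ and the law of $\{x\ne0\}$ is at most $m^+$. Indeed, gluing then gives $u^-\subset\{x=1\}\subset\{x\neq0\}\subset v^+$, and (2.3) gives $u=v$. By (2.2), $\Phi$ therefore preserves the class of framed processes.

Let $(u,x)$ and $(v,y)$ be framings of $\mu$ and $\Phi\mu$. If $1\in A_0$ and $0\notin A_0$, then

$$(u,\{x\in A_0\})\quad\text{and}\quad(v,\{y\in A_0\})\quad\text{have the same law.}\tag{2.4}$$

To see this, glue them along the second coordinate, which (2.2) allows, and apply (2.3).

Let $\beta:\{0,1,*\}^G\to A^G$ be a measurable equivariant map with $\beta(u)_g=u_g$ whenever $u_g\neq*$. Let $\mu_\beta$ be the law of $\beta(u)$. Applying (2.4) to $\mu_\beta$, with $A_0=\{1\}$ and $A_0=\{1,a\}$ for each $a\ne0$, shows that $\Phi\mu_\beta=\mu_\beta$.

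Define the projection $x\wedge\beta$ to be $x_g$ at the sites where $x_g=\beta(u)_g$, and $0$ elsewhere. Its law is the greatest framed process that is below both $\mu$ and $\mu_\beta$ for $\preceq_0$. Indeed, let $\nu$ be a framed lower bound, and glue the two comparisons with framings of the three processes. By (2.3) the three copies of the frame coincide, so $\nu$ is below the law of $x\wedge\beta$.

Consequently $\Phi$ sends the law of $x\wedge\beta$ to that of $y\wedge\beta$. By (2.4) with $A_0=A\setminus\{0\}$, the pairs
$$\big(u,\{g:x_g=\beta(u)_g\ne0\}\big)\quad\text{and}\quad\big(v,\{g:y_g=\beta(v)_g\ne0\}\big)$$
have the same law.

Fix distinct $g_1,\dots,g_k$ and nonzero letters $a_1,\dots,a_k$. Let $C$ be a set such that the $g_i^{-1}C$ are disjoint subsets of $D$, and choose $\beta$ with $\beta(\cdot)_e=a_i$ on $g_i^{-1}C$. We find that the conditional probability of seeing $a_i$ at $g_i$ for all $i$, given the frame, is the same for $x$ and for $y$, almost everywhere on $C$. By freeness, countably many such sets cover $\{u:u_{g_i}=*\text{ for all }i\}$. These conditional probabilities determine the law of the process, so $\Phi\mu=\mu$. ∎

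*Proof of Theorem 1.2, assuming Proposition 2.1.* Join any process with a strong frame such that $m(D)>1-\varepsilon$, and overwrite it at the sites where $u_g\ne*$. This gives a framed process within distance $\varepsilon\operatorname{diam}A$. So the fixed points of $\Phi$ are dense, and $\Phi$ is the identity. The map $f$ is unique because it can be read on the constants, and $\theta$ is unique by Proposition 2.1. ∎

## 3. The case of two letters

Let $\Phi:\mathcal C(G)\to\mathcal C(H)$ be as in Proposition 2.1. It preserves $p(\mu)=\bar d(\delta_0,\mu)$ and the order $\le$, which is $\preceq_0$.

### 3.1. The image of a frame

Let $(X,m)$ be an admissible $G$-system. For $B\subset X$ and $\omega\in X$, put $\hat B(\omega)=\{g:g^{-1}\omega\in B\}$.

A *filling* of $D\subset X$ is the law of an admissible invariant pair $(\omega,z)$, where $\omega$ has law $m$ and $z\subset\hat D(\omega)$. Its density is $p=\mathbb P(e\in z)$. We write $\sigma_1\le\sigma_2$ if there is an invariant triple $(\omega,z_1,z_2)$ with $(\omega,z_i)\sim\sigma_i$ and $z_1\subset z_2$. By (1.1) this makes the set $\mathcal F(X,D)$ of fillings a partially ordered set.

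For a frame we take $X=\{0,1,*\}^G$, so that $\hat D(u)=\{g:u_g=*\}$.

**Lemma 3.1.** *For any frame $m$, the map $(u,z)\mapsto u^-\cup z$ induces an order isomorphism from $\mathcal F(X,D)$ onto the interval $[m^-,m^+]$ of $\mathcal C(G)$. It adds $p(m^-)$ to densities.*

*Proof.* If $m^-\le\mu\le m^+$, gluing gives $u^-\subset y\subset v^+$ with $y\sim\mu$. Then $u=v$ by (2.3), so the map is onto. It clearly preserves the order.

Conversely, suppose that $u^-\cup z_1\subset v^-\cup z_2$ in a joining of two fillings $(u,z_1)$ and $(v,z_2)$. Then $u^-\subset v^+$, so $u=v$ and $z_1\subset z_2$. Thus the map reflects the order, and in particular it is injective. ∎

**Lemma 3.2.** *If $m$ is a strong frame over $G$, there is a frame $m'$ over $H$ with $m'^-=\Phi m^-$ and $m'^+=\Phi m^+$.*

*Proof.* Let $\nu$ be the law of $\{g:u_g\ne*\}$. Then $m^-\le\nu$ and $p(m^+)+p(\nu)=1+p(m^-)$.

Moreover, $m^-$ is the only element of $[m^-,m^+]$ below $\nu$. Indeed, for such an element, gluing gives $u^-\subset y\subset v^+\cap\{w\ne*\}$ with $u,v,w\sim m$. The pair $(1,0)$ does not occur in $(u,v)$, and $(1,*)$ does not occur in $(u,w)$. So $u=v=w$, and $y=u^-$.

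These properties involve only order and density, so they also hold for $\Phi m^-,\Phi m^+,\Phi\nu$. Consider a joining with $x\sim\Phi m^-$, $y_1,y_2\sim\Phi m^+$ and $x\subset y_1\cap y_2$. Glue to it a set $w\sim\Phi\nu$ containing $x$, and assume the result admissible.

The law of $y_i\cap w$ lies in $[\Phi m^-,\Phi m^+]$ and below $\Phi\nu$, so $y_i\cap w=x$ by (1.1). The relation between densities then shows that $y_i\cup w=H$. Hence $y_i=x\cup(H\setminus w)$, and $y_1=y_2$.

Exchanging the letters $0$ and $1$ gives the dual statement: if $x_1,x_2\sim\Phi m^-$ are both contained in $y\sim\Phi m^+$, then $x_1=x_2$.

Choose an admissible joining $x\subset y$ of $\Phi m^-$ and $\Phi m^+$. Let $m'$ be the law of the configuration equal to $1$ on $x$, to $*$ on $y\setminus x$, and to $0$ elsewhere. If $u^-\subset v^+$ in a self-joining of $m'$, the two statements above give $u^+=v^+$ and $u^-=v^-$. So $m'$ is a frame. ∎

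By these two lemmas, $\Phi$ induces a density-preserving order isomorphism between the fillings of $m$ and those of $m'$.

### 3.2. From fillings to an orbit equivalence

When $\omega$ has trivial stabilizer, we identify the site $g$ with the point $\omega_1=g^{-1}\omega$. We write $z\langle\omega_1\rangle=1$ if $g\in z$, and $z\langle\omega_1\rangle=0$ otherwise. By invariance, the conditional law of the family $(z\langle\omega_1\rangle)_{\omega_1\in G\omega}$ given $\omega$ depends only on the orbit, for almost every $\omega$. For points of one orbit and a filling $\sigma$, put
$$q_\sigma(\omega_1,\dots,\omega_k)=\mathbb P\big(z\langle\omega_1\rangle=\dots=z\langle\omega_k\rangle=1\mid\omega\big).$$

**Theorem 3.3.** *Let $X$ be a free ergodic $G$-system and $X'$ an admissible $H$-system. Let $D\subset X$ have positive measure, let $D'\subset X'$, and let $\Psi:\mathcal F(X,D)\to\mathcal F(X',D')$ be a density-preserving order isomorphism. Then, up to null sets, there is a measure-preserving bijection $\phi:D\to D'$ such that:*

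1. *the points of $D'$ have trivial stabilizers, and $\phi(G\omega\cap D)=H\phi(\omega)\cap D'$ for $\omega\in D$;*
2. *for each filling $\sigma$, almost every $\omega$, and all $\omega_1,\dots,\omega_k\in G\omega\cap D$,*
$$q_{\Psi\sigma}(\phi\omega_1,\dots,\phi\omega_k)=q_\sigma(\omega_1,\dots,\omega_k).$$

A measurable set $B\subset D$ defines a *deterministic* filling, the law of $(\omega,\hat B(\omega))$, which we also denote by $B$. The greatest lower bound $\sigma\wedge B$ exists for every filling $\sigma$: it is the law of $(\omega,z\cap\hat B(\omega))$. The order recognizes deterministic fillings, with no need for freeness.

**Lemma 3.4.** *Over any admissible system, a filling $\sigma$ of $D$ is deterministic if and only if there is a filling $\tau$ such that $p(\sigma)+p(\tau)=m(D)$ and the only common lower bound of $\sigma$ and $\tau$ is the empty filling.*

*Proof.* For $\sigma=B$, take $\tau=D\setminus B$. Conversely, the hypothesis forces $z_\sigma\cap z_\tau=\emptyset$ in every admissible joining of $\sigma$ and $\tau$ over $\omega$, hence in every joining over $\omega$. Take the conditionally independent one. The functions $\mathbb P(e\in z_\sigma\mid\omega)$ and $\mathbb P(e\in z_\tau\mid\omega)$ then have product zero. They are bounded by $1_D$, and their integrals add up to $m(D)$. So they are indicator functions. ∎

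*Proof of Theorem 3.3.* **Step 1: the point map.** The number $m(D)$ is the density of the greatest filling. By Lemma 3.4, $\Psi$ therefore induces a measure-preserving isomorphism between the measure algebras of $D$ and $D'$. Since the spaces are standard, it comes from a point map $\phi$.

We identify $D'$ with $D$ through $\phi$. Then $\Psi B=B$ and $\Psi(\sigma\wedge B)=\Psi\sigma\wedge B$. As $p(\sigma\wedge B)=\int_B\mathbb P(e\in z\mid\omega)\,dm$, it follows that

$$\Psi\text{ preserves the function }\omega\mapsto\mathbb P(e\in z\mid\omega)\text{ on }D.\tag{3.1}$$

We also fix a refining sequence $(\alpha_n)$ of finite Borel partitions of $D$ that separates points.

**Step 2: freezing part of a filling.** Let $B,Q\subset D$ be disjoint, with $m(Q)>0$, and let $\sigma\le B$. Denote by $X_\sigma$ the system of pairs $(\omega,z)$ with law $\sigma$. By an *event* we mean a measurable subset of $\{\omega\in Q\}\subset X_\sigma$, modulo null sets.

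A filling $\tau\le B\cup Q$ with $\tau\wedge B=\sigma$ is the same thing as a filling of the subset $\{\omega\in Q\}$ of $X_\sigma$. The two orders agree: in a monotone joining of two such fillings, the parts lying in $\hat B(\omega)$ coincide by (1.1).

The map $\Psi$ sends these fillings onto those associated with $\Psi\sigma$. Lemma 3.4 thus gives a measure-preserving Boolean isomorphism $\Lambda_\sigma$ from the events of $X_\sigma$ to those of $X'_{\Psi\sigma}$. It is characterized by

$$\Psi(\sigma\oplus E)=\Psi\sigma\oplus\Lambda_\sigma E,\tag{3.2}$$

where $\sigma\oplus E$ is the law of $(\omega,z\cup\hat E(\omega,z))$.

For $C\subset B$, let $\mathcal A_C$ be the algebra of events that depend only on $\omega$ and $z\cap\hat C(\omega)$. These are the events of $X_{\sigma\wedge C}$. Define $\mathcal A'_C$ in the same way in the target. For $E\in\mathcal A_C$ we have $(\sigma\oplus E)\wedge(C\cup Q)=(\sigma\wedge C)\oplus E$. Applying $\Psi$ to this identity yields

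$$\Lambda_\sigma=\Lambda_{\sigma\wedge C}\ \text{ on }\mathcal A_C,\qquad\text{hence}\qquad\Lambda_\sigma\mathcal A_C=\mathcal A'_C.\tag{3.3}$$

For $C=\emptyset$, this says that $\Lambda_\sigma$ fixes the events depending only on $\omega$. So $\Lambda_\sigma$ preserves conditional probabilities given $\omega$.

**Step 3: independent coins.** Keep $B$ and $Q$ as in Step 2. Let $\iota_B$ be the filling in which, given $\omega$, each site of $\hat B(\omega)$ belongs to $z$ independently with probability $1/3$. Let $\iota'_B$ be its analogue over $X'$. Both are admissible.

We claim that $\sigma=\Psi^{-1}\iota'_B$ equals $\iota_B$. By (3.1), each site of $\hat B(\omega)$ has conditional probability $1/3$ under $\sigma$. As $C$ ranges over the traces on $B$ of the cells of $\alpha_n$, the algebras $\mathcal A'_C$ are conditionally independent given $\omega$. By (3.3), so are the $\mathcal A_C$.

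Since $X$ is free, finitely many distinct sites of $\hat B(\omega)$ lie in distinct sets $\hat C(\omega)$ for large $n$. Hence the conditional law of $z$ is a product measure for almost every $\omega\in Q$. This property is invariant, so by ergodicity it holds almost everywhere. The claim follows.

**Step 4: the orbits.** Write $\Lambda=\Lambda_{\iota_B}$. Let $Q_0\subset Q$, and let $t:Q_0\to B$ be measurable. Call an event $E\subset\{\omega\in Q_0\}$ *$t$-local* if $E\cap\{t\omega\in C\}\in\mathcal A_C$ for every measurable $C\subset B$. Use the same definition in the target. By (3.3), both $\Lambda$ and $\Lambda^{-1}$ preserve this property.

If $E$ is $t$-local, then for almost every $\omega\in Q_0$ its section at $\omega$ depends only on the coins at the sites $g$ with $g^{-1}\omega=t\omega$. Indeed, for each $n$ it depends only on the coins in $\hat C_n(\omega)$, where $C_n$ is the trace on $B$ of the cell of $\alpha_n$ containing $t\omega$. These index sets decrease to $\{g:g^{-1}\omega=t\omega\}$. The assertion follows from Kolmogorov's zero–one law, applied conditionally on the coins in this last set. The same argument works in the target.

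First suppose that $t\omega=g^{-1}\omega$ for some $g\in G$. The event $\{\omega\in Q_0,\ g\in z\}$ is $t$-local and has conditional probability $1/3$ on $Q_0$. The same is true of its image under $\Lambda$, which must therefore depend on at least one coin. So $t\omega\in H\omega$ almost everywhere on $Q_0$.

Next suppose that $t\omega=h(\omega)^{-1}\omega$ for a measurable $h:Q_0\to H$. The event $E'=\{\omega\in Q_0,\ h(\omega)\in z\}$ of the target is $t$-local. So the sections of $\Lambda^{-1}E'$ have probability $1/3$ and depend only on the coins at the sites $g$ with $g^{-1}\omega=t\omega$. There is at most one such site, because $X$ is free. Hence there is exactly one, that is, $t\omega\in G\omega$. Since $1/3\ne2/3$,

$$\Lambda^{-1}E'=\{\omega\in Q_0,\ z\langle t\omega\rangle=1\}.\tag{3.4}$$

The right-hand side depends only on $t$. So two distinct elements of $H$ cannot define the same map $t$ on a set of positive measure.

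Let $Q$ and $B$ range over the pairs of distinct cells of the partitions $\alpha_n$. We obtain that $G\omega\cap D=H\omega\cap D$ for almost every $\omega\in D$. Moreover, each point of this set other than $\omega$ equals $h^{-1}\omega$ for exactly one $h\in H$. Such points exist, so the stabilizer of $\omega$ in $H$ is trivial. This proves (1).

The notation $z\langle\cdot\rangle$ now makes sense on both sides, and (3.4) becomes:

$$\text{if }t\omega\in G\omega\cap B\text{ on }Q_0,\text{ then }\Lambda_{\iota_B}\text{ preserves the event }\{\omega\in Q_0,\ z\langle t\omega\rangle=1\}.\tag{3.5}$$

**Step 5: arbitrary fillings.** We express any filling as a function of three coin fillings, by a one-time pad.

Fix $\sigma$ and distinct $g_1,\dots,g_k\in G$. Orbits meet $D$ in infinite sets. So, up to a null set, $\{\omega:g_i\omega\in D\text{ for all }i\}$ is covered by countably many sets $C$ with the following property. There are elements $g_0$ and $g_{ij}$, for $1\le i\le k$ and $j\in\mathbb Z/3$, such that all the sets $g_0C$, $g_iC$, $g_{ij}C$ are disjoint subsets of $D$. Fix one such $C$ of positive measure, and put $B_0=g_1C\cup\dots\cup g_kC$.

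Start from $\sigma\wedge B_0$, and attach to the points of the orbit independent uniform labels $r\langle\cdot\rangle\in\mathbb Z/3$, independent of the filling. For each point $\omega_1$ of the orbit that lies in $C$, set
$$z\langle g_{ij}\omega_1\rangle=1\iff r\langle g_i\omega_1\rangle=j\cdot z\langle g_i\omega_1\rangle,\qquad\qquad z\langle g_0\omega_1\rangle=\prod_{i=1}^k z\langle g_i\omega_1\rangle .$$
This defines an admissible filling $\tau$, with $\tau\wedge B_0=\sigma\wedge B_0$ and $\tau\wedge g_{ij}C=\iota_{g_{ij}C}$.

Let $\chi_i(\omega_1)$ be $0$ if the three bits $z\langle g_{ij}\omega_1\rangle$, $j\in\mathbb Z/3$, are equal, and $1$ otherwise. Under $\tau$ we have

$$z\langle g_i\omega_1\rangle=\chi_i(\omega_1)\quad(1\le i\le k),\qquad z\langle g_0\omega_1\rangle=\prod_{i=1}^k\chi_i(\omega_1).\tag{3.6}$$

Apply Step 2 with $B=\bigcup_{i,j}g_{ij}C$ and $Q=g_0C\cup B_0$. The relations (3.6) say that $\tau=(\tau\wedge B)\oplus E$. Here $E$ is a Boolean combination of events depending only on $\omega$ and of the events
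$$\{\omega\in g_lC,\ z\langle g_{ij}g_l^{-1}\omega\rangle=1\}\in\mathcal A_{g_{ij}C},\qquad 0\le l\le k .$$
By (3.3) and (3.5), $\Lambda_{\tau\wedge B}$ sends each of these to the event of the target defined by the same formula.

By (3.2), the relations (3.6) therefore hold under $\Psi\tau$ as well. In particular $z\langle g_0\omega_1\rangle=\prod_iz\langle g_i\omega_1\rangle$ under $\Psi\tau$. Using $\Psi\tau\wedge B_0=\Psi\sigma\wedge B_0$ and (3.1), we get for almost every $\omega\in C$
$$q_{\Psi\sigma}(g_1\omega,\dots,g_k\omega)=q_{\Psi\tau}(g_0\omega)=q_\tau(g_0\omega)=q_\sigma(g_1\omega,\dots,g_k\omega).$$
This proves (2). ∎

### 3.3. From orbit equivalences to a group isomorphism

Take a strong frame $(X,m)$ with $m(D)>1-\varepsilon$. Let $(X',m')$, $\Psi$ and $\phi:D\to D'$ be given by Section 3.1 and Theorem 3.3. Following Monod [Mo], we view an orbit equivalence as a random map between the groups.

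For $\omega\in D$, define a bijection $\xi_\omega:\hat D(\omega)\to\hat D'(\phi\omega)$ by
$$\phi(g^{-1}\omega)=\xi_\omega(g)^{-1}\phi(\omega).$$
For $\omega\notin D$, let $\xi_\omega$ be the empty map. Wherever the terms are defined,

$$\xi_\omega(e)=e,\qquad \xi_\omega(g_1g_2)=\xi_\omega(g_1)\,\xi_{g_1^{-1}\omega}(g_2).\tag{3.7}$$

Choosing $\omega$ with law $m$ gives a random partial injection $\xi$ from $G$ to $H$. We read a bracket such as $\mu[\xi^{-1}F]$ as $0$ when the partial map is not defined on the whole set.

**Lemma 3.5.** *For all $\mu\in\mathcal C(G)$ and all nonempty finite $F\subset H$ and $S\subset G$,*
$$\big|(\Phi\mu)[F]-\mathbb E\,\mu[\xi^{-1}F]\big|\le3|F|\varepsilon,\qquad\big|\mu[S]-\mathbb E\,(\Phi\mu)[\xi S]\big|\le3|S|\varepsilon .$$

*Proof.* Let $(\omega,y)$ be an admissible joining of $m$ and $\mu$. Let $\sigma$ be the law of $(\omega,y\cap\hat D(\omega))$, and let $\mu_1$ be the process corresponding to $\sigma$ by Lemma 3.1. Then $\bar d(\Phi\mu,\Phi\mu_1)=\bar d(\mu,\mu_1)\le\varepsilon$, so
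$$|(\Phi\mu)[F]-(\Phi\mu_1)[F]|\le|F|\varepsilon.$$

The process $\Phi\mu_1$ corresponds to $\Psi\sigma$. Outside a set of measure at most $(|F|+1)\varepsilon$, a point $\omega'\in X'$ satisfies $F\cup\{e\}\subset\hat D'(\omega')$. For such a point, put $\omega=\phi^{-1}\omega'$. By Theorem 3.3(2), the conditional probability given $\omega'$ that the random set contains $F$ equals $\mathbb P(\xi_\omega^{-1}F\subset y\mid\omega)$. Hence
$$\big|(\Phi\mu)[F]-\mathbb P\big(\xi_\omega^{-1}\text{ is defined on }F\text{ and }\xi_\omega^{-1}F\subset y\big)\big|\le(2|F|+1)\varepsilon .$$

By averaging, this holds for every joining of $m$ and $\mu$. The product joining gives the first inequality. The second follows by exchanging the two sides, since the conclusions of Lemma 3.1 and Theorem 3.3 apply equally to both. ∎

To make use of these estimates we need two elementary facts.

**Lemma 3.6.** *For each nonempty finite $S\subset G$ there are $\mu_S\in\mathcal E(G,\{0,1\})$ and $c_S>0$ such that $\mu_S[S']\le\mu_S[S]-c_S$ whenever $|S'|=|S|$ and $S'$ is not a left translate of $S$.*

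*Proof.* Let $k=|S|$. Let $\mu_S$ be the law of $wS$, where $w$ is i.i.d. of density $s=k^{-4}/2$. Then $\mu_S[S]\ge s$. If $S'$ is not a translate of $S$, the inclusion $S'\subset wS$ requires two points of $w$ in $S'S^{-1}$. This has probability at most $k^4s^2=s/2$. ∎

**Lemma 3.7.** *For each $a\in G$ there are finitely many finite subsets of $G$ with the following property. Any partial injection $\eta$ of $G$ that fixes $e$, and maps each of these subsets onto a left translate of itself, fixes $a$.*

*Proof.* We may assume $a\ne e$. Choose $b\notin\{a^j:|j|\le2\}$, and take the sets $\{e,a\}$, $\{e,a^{-1}\}$, $\{e,a,b\}$, $\{e,a^{-1},b\}$.

The first two give $\eta(a),\eta(a^{-1})\in\{a,a^{-1}\}$. Suppose $\eta(a)\ne a$. Then $a\ne a^{-1}$, and $\eta$ exchanges $a$ and $a^{-1}$.

The translates of $\{e,a,b\}$ that contain $e$ are
$$\{e,a,b\},\qquad\{a^{-1},e,a^{-1}b\},\qquad\{b^{-1},b^{-1}a,e\}.$$
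Only the second contains $a^{-1}$, so $\eta(b)=a^{-1}b$. The same reasoning applied to $\{e,a^{-1},b\}$ gives $\eta(b)=ab$, a contradiction. ∎

*Proof of Proposition 2.1.* Take $\varepsilon_n\to0$. Let $\xi_n$ be the corresponding random partial injections, chosen independent. For $n\ne n'$ put $\eta=\xi_{n'}^{-1}\circ\xi_n$. The two inequalities of Lemma 3.5 combine to give
$$\big|\mu[S]-\mathbb E\,\mu[\eta S]\big|\le3|S|(\varepsilon_n+\varepsilon_{n'}).$$

Take $\mu=\mu_S$. Left translates of $S$ give the value $\mu_S[S]$, and every other outcome gives at most $\mu_S[S]-c_S$. So, with probability tending to $1$ as $n,n'\to\infty$, the map $\eta$ is defined on $S$ and sends it onto a left translate. By Lemma 3.7, for every $a\in G$,
$$\mathbb P\big(\xi_n(a)\text{ and }\xi_{n'}(a)\text{ are defined and equal}\big)\longrightarrow1 .$$

By independence, this probability is at most $\max_h\mathbb P(\xi_n(a)=h)$. So there are $h_n\in H$ with $\mathbb P(\xi_n(a)=h_n)\to1$. The same limit forces $h_n=h_{n'}$ for large $n$ and $n'$. Call this common value $\theta(a)$.

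By (3.7) and the invariance of the frames, $\theta:G\to H$ is a homomorphism. The symmetric argument gives a map $\theta':H\to G$ with $\mathbb P(\xi_n^{-1}(h)=\theta'(h))\to1$ for every $h$, and this map is inverse to $\theta$. Letting $n\to\infty$ in Lemma 3.5, we obtain
$$(\Phi\mu)[\theta S]=\mu[S]$$
for all $\mu$ and $S$. Thus $\Phi$ is induced by $\theta$.

If two isomorphisms $\theta_1,\theta_2$ induce $\Phi$, then $\eta=\theta_1^{-1}\theta_2$ satisfies $\mu_S[\eta S]=\mu_S[S]$ for all $S$. By Lemmas 3.6 and 3.7, $\eta$ is the identity. ∎

This completes the proof of Theorems 1.1 and 1.2.

## 4. Appendix: three spaces that are not rigid

These examples are not needed above. They show the role of the hypotheses.

**A finite group.** The ergodic two-letter processes over $\mathbb Z/5$ are the orbits of subsets. There are two orbits of pairs, two orbits of triples, and one orbit of each other cardinality. Any two orbits of different cardinalities are comparable, so their distance is the difference of their densities.

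Exchanging the two orbits of pairs and fixing everything else is therefore an isometry. It is not induced by an automorphism, because an automorphism that exchanges the pairs also exchanges the triples.

**A product alphabet.** Give $A=\{0,1\}^2$ the sum metric, and write a process over $\mathbb Z$ as a pair of binary sequences $(x_n,y_n)$. By invariance of joinings, the map $(x_n,y_n)\mapsto(x_n,y_{n+1})$ induces an isometry. It fixes the constants, but it changes the one-site law of the process in which $x=y$ is i.i.d. and non-constant. So it is not induced by any pair $(\theta,f)$.

**Periodic processes.** Over $\mathbb Z$, the distance between the orbits of two $N$-periodic binary sequences is
$$\min_j\frac1N\,\#\{n\in\mathbb Z/N:x_n\ne y_{n+j}\}.$$
Hence every unit $k$ of the profinite completion $\widehat{\mathbb Z}$ acts isometrically on the set of periodic ergodic processes, by $(x_n)\mapsto(x_{kn})$. Testing on the sets $\{0,1\}+N\mathbb Z$ shows that for $k\ne\pm1$ this is neither the identity nor time reversal.

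This weakly dense subspace thus has uncountably many isometries. By Theorem 1.1, only four isometries of it extend to $\mathcal E(\mathbb Z,\{0,1\})$.
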